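\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\bR}{\mathbf R}
\newcommand{\dd}{\partial}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\DR}{DR}
\newcommand{\num}[1]{\par\medskip\noindent\textbf{#1}\ }
\newenvironment{stmt}[1]{\num{#1}\itshape}{\par\medskip}

\title{Brieskorn Modules, Finite Jets and Cohomology of Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Dimca and Saito on the algebraic
Brieskorn module of an affine morphism with isolated singularities.
An integration by parts shows that the quotient of the Gauss-Manin system
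by this module depends only on jets at the critical points. The comparison
with the Deligne extension follows by applying a projector. We then get the
cohomology of every fiber by reducing the Gauss-Manin complex modulo $t$,
without extending it to a compactification.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth connected complex affine variety of dimension $n\ge2$,
and $f$ a nonconstant morphism from $X$ to a smooth connected affine curve
$S$. We assume that the critical set $\Sigma$ of $f$ is finite, and impose no
condition at infinity. Put $G^i=\Gamma(S,\cH^if_+\cO_X)$ and
$\Omega^p=\Gamma(X,\Omega_X^p)$. The Gauss-Manin system $G=G^0$ contains the
\emph{algebraic Brieskorn modules}
\[
G^{(0)}=\Omega^n/df\wedge d\Omega^{n-2},\qquad
G^{(-1)}=df\wedge\Omega^{n-1}/df\wedge d\Omega^{n-2}.
\]
(These formulas use a coordinate on $S$. See (1.1).) The germs of holomorphic
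forms at $x\in\Sigma$ give in the same way the local Gauss-Manin system
$\cG_x$ and its lattices $\cG_x^{(0)}$, $\cG_x^{(-1)}$. See [4], [11].
Let $G^{>0}\subset G$ and $\cG_x^{>0}\subset\cG_x$ be the Deligne extensions
[5] whose residues have eigenvalues in $(-1,0]$.

For each $s\in S$ we fix a local coordinate $t=t_s$ vanishing at $s$, and put
$\dd=\dd/\dd t$ and $X_s=f^{-1}(s)$. Write $f=\bar f\circ\iota$ with
$\iota:X\to\bar X$ an open immersion and $\bar f$ proper. The vanishing cycle
complex [6] and its cohomology in degree zero are
\[
\cE_s=\varphi_{\bar f^*t}\,\bR\iota_*\C_X[n-1],\qquad
E_s=\mathbf H^0(\bar X_s,\cE_s).
\]
The support of $\cE_s$ is the disjoint union of $\Sigma\cap X_s$ and a closed
subset of $\bar X_s\setminus X_s$. This gives a decomposition, stable by the
monodromy $T$,
\[
E_s=E'_s\oplus\bigoplus_{x\in\Sigma\cap X_s}E''_x,
\]
where $E'_s$ is the contribution from infinity. We have $E_s=0$ outside a
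finite set $\Delta$.

For a finite dimensional vector space $E$ with a quasi-unipotent automorphism
$T$, let $A=(2\pi i)^{-1}\log T$, with eigenvalues in $[0,1)$. Define
$P_s(E,T)=\bigoplus_{j\ge1}E\otimes\dd^j$ with
\[
t(e\otimes\dd^j)=(1-j-A)e\otimes\dd^{j-1},\qquad
\dd^{-1}(e\otimes\dd^j)=e\otimes\dd^{j-1},
\]
where $e\otimes\dd^0$ is read as $0$. Since $t$ is locally nilpotent, this is
a $\Gamma(S,\cO_S)$-module supported at $s$. The main structure theorem of
Dimca and Saito [7, Theorems 0.3, 0.5 and 3.2] is the following.

\begin{stmt}{0.1. Theorem.}
For $k=0,-1$, the restriction of forms to the critical points gives a
commutative diagram of $\Gamma(S,\cO_S)$-modules with exact rows and columns
\[
\minCDarrowwidth14pt
\begin{CD}
@. 0 @. 0 @. 0\\
@. @VVV @VVV @VVV\\
0 @>>> G^{(k)}\cap G^{>0} @>>> G^{>0} @>>>
 \bigoplus_{x\in\Sigma}\cG_x^{>0}/\cG_x^{(k)} @>>> 0\\
@. @VVV @VVV @VVV\\
0 @>>> G^{(k)} @>>> G @>>> \bigoplus_{x\in\Sigma}\cG_x/\cG_x^{(k)} @>>> 0\\
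@. @VVV @VVV @VVV\\
0 @>>> \bigoplus_{s\in\Delta}P_s(E'_s,T) @>>>
 \bigoplus_{s\in\Delta}P_s(E_s,T) @>>>
 \bigoplus_{x\in\Sigma}P_{f(x)}(E''_x,T) @>>> 0\\
@. @VVV @VVV @VVV\\
@. 0 @. 0 @. 0
\end{CD}
\]
If a nowhere vanishing vector field $v$ on $S$ acts bijectively on $G$, then
$v^{-1}$ acts on all the terms and commutes with all the arrows.
See {\rm(2.2)}.
\end{stmt}

Let $R=\C\{t\}=\cO_{S^{\an},s}$. For a $\Gamma(S,\cO_S)$-module, the subscript
$s$ will denote the tensor product with $R$. Put
\[
L_s^0=\Ker\Bigl(G_s^{(0)}\to\bigoplus_{x\in\Sigma\cap X_s}\cG_x^{(0)}\Bigr),
\qquad L_s^{1-n}=G_s^{1-n}/R\,[df],
\]
and $L^i_s=G^i_s$ for the other $i$. Their second theorem
[7, Theorems 0.1 and 2.4] recovers the cohomology of $X_s$ from these modules.

\begin{stmt}{0.2. Theorem.}
{\rm(i)} For every $s$ and $i$ there is a natural exact sequence
\[
0\to\Coker(t\,|\,L_s^i)\to\tilde H^{n+i-1}(X_s,\C)\to
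\Ker(t\,|\,L_s^{i+1})\to0 .
\]
{\rm(ii)} Suppose that $X=\mathbb A^n$, $S=\mathbb A^1$, and every $\cE_s$ has
finite support. Then
\[
\Ker(t\,|\,L^0_s)=\tilde H^{n-2}(X_s,\C),\qquad
\Coker(t\,|\,L^0_s)=H^{n-1}(X_s,\C),
\]
and $X_s$ has no other reduced cohomology. See {\rm(3.3--4)}.
\end{stmt}

Since (i) is local on $S$, it covers any affine morphism to a smooth curve
with $\Sigma$ finite. The hypothesis of (ii) holds if the singularities of
$f$, including those at infinity, are isolated in the sense of [16], because
vanishing cycles are supported in the stratified critical locus.

The proof of (0.1) in [7] introduces a special filtration $F'$ on the
Gauss-Manin complex, identifies its graded pieces with truncated Koszul
complexes, and compares the induced global and local filtrations. It also
needs the surjectivity of $G_s\to\bigoplus_x\cG_x$, which is established in
the proof of (0.2). For (0.2) the filtered complex is extended to a smooth
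compactification, and its analytic direct image is studied along the boundary.

We replace these steps by three observations. First, if $J$ is the Jacobian
ideal, then $J^{2j+1}\Omega^n\dd^j$ vanishes in $G/G^{(-1)}$. So this quotient
has a presentation by finite jets at $\Sigma$, which is the same for algebraic
and for holomorphic forms. This proves the middle row of (0.1) from the
definitions. Second, the top row follows from the middle one by applying the
canonical projector onto the Deligne extension. The surjectivity mentioned
above is not needed, and becomes a corollary. Third, the Gauss-Manin complex
modulo $t$ is $\Omega^\bullet[1/f]/\Omega^\bullet$. So the comparison required
for (0.2)(i) is Grothendieck's theorem [8] for the two smooth varieties $X$
and $X\setminus X_s$.

The first observation is a variant of the well-known fact that the
$\mathfrak m$-adic and $\dd^{-1}$-adic topologies agree on the local Brieskorn
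lattice; see Schulze [15, Prop.~7]. Related localization results after formal
completion in $\dd^{-1}$ are due to Sabbah [12, Sect.~2] and to Sabbah and
Saito [13]. We do not use them. The third observation rests on the classical
representation of the delta function by $1/(f-t)$, see [11]. From [7] we keep
the description of $G/G^{>0}$ by the canonical splitting, the use of
Nakayama's lemma in (3.1), the idea of removing the local contribution at the
level of complexes in (3.3), and the deduction of (ii) from (i).

Sect.~1 fixes the notation and states the classical results which we quote.
They are also behind the proofs in [7], and none of them concerns the
algebraic Brieskorn module. Theorem (0.1) is proved in Sect.~2, and
Theorem (0.2) in Sect.~3.

\medskip\noindent
\emph{Convention.} Constructible sheaves and their cohomology refer to the
classical topology. Reduced cohomology is the cohomology of the cone of
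$\C\to\bR\Gamma(X_s,\C)$, so that empty fibers are allowed.

\section*{1. Gauss-Manin systems}

\num{1.1.}
The functors $N\mapsto N_s$ are exact, and a sequence of
$\Gamma(S,\cO_S)$-modules is exact if it becomes so for every $s$. We
therefore fix $s$, and shrink $S$ so that $dt$ vanishes nowhere, $s$ is the
only zero of $t$, and $\Sigma\subset X_s$. We write $f$ also for the function
$f^*t$. By the definition of the direct image, $G^i=H^{n+i}(K)$, where
\[
K=\Omega^\bullet[\dd],\qquad
\nabla(\omega\dd^j)=d\omega\,\dd^j-df\wedge\omega\,\dd^{j+1}.
\]
Here $\dd$ acts by multiplication, $g\omega=(f^*g)\omega$ for a function $g$
on $S$, and consequently
\[
t(\omega\dd^j)=f\omega\,\dd^j-j\omega\,\dd^{j-1}.\tag{1.1.1}
\]
The same formulas define a complex of sheaves of $R\langle\dd\rangle$-modules
$\cK=\Omega^\bullet_{X^{\an}}[\dd]|_{X_s}$, and $\cG_x=H^n(\cK_x)$. Taking
germs gives $R\langle\dd\rangle$-linear maps $r_x:G_s\to\cG_x$.

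We take $G^{(0)}$ and $G^{(-1)}$ to be the images of $\Omega^n$ and
$df\wedge\Omega^{n-1}$ in $G$, and similarly for $\cG_x$. This agrees with the
formulas of the introduction. Indeed,
$df\wedge d\xi=-\nabla(df\wedge\xi)$. Conversely, suppose that
$\omega\in\Omega^n$ equals $\nabla\eta$ with $\eta=\sum_{j\le m}\eta_j\dd^j$.
Then $df\wedge\eta_m=0$. Since $\Sigma$ is finite, the Koszul complex
$(\Omega^\bullet,df\wedge)$ is exact in degree $n-1$, so
$\eta_m=df\wedge\xi$. If $m>0$, we lower $m$ by adding
$\nabla(\xi\dd^{m-1})$ to $\eta$. If $m=0$, then $\omega=-df\wedge d\xi$.

\num{1.2.} \emph{Modules in one variable.}
Let $M$ be a regular holonomic $R\langle\dd\rangle$-module with
quasi-unipotent monodromy, and $M^\alpha$ the generalized $\alpha$-eigenspace
of $\dd t$. Thus $tM^\alpha\subset M^{\alpha+1}$ and
$\dd M^\alpha\subset M^{\alpha-1}$. Put
$E(M)=\bigoplus_{-1<\alpha\le0}M^\alpha$. We quote two facts from
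[14, Sect.~1] and [1, 1.3] (where the index is shifted by one).

\smallskip
(a) The operators $\dd^j$ are injective on $E(M)$, and
\[
M=M^{>0}\oplus\bigoplus_{j\ge0}\dd^jE(M),\qquad\text{where}\quad
M^{>0}=R\otimes_\C\bigoplus_{0<\alpha\le1}M^\alpha
\]
is the Deligne extension. It is free of finite rank over $R$.

(b) The functor $E$ is exact, and $E(M)=\varphi_t\DR(M)[-1]$ functorially,
with $T=\exp(-2\pi i\,\dd t)$.

\smallskip
Let $\pi:M\to M^{>0}$ be the projector given by (a). An
$R\langle\dd\rangle$-linear map preserves the $M^\alpha$, and hence commutes
with $\pi$. We also get a functorial exact sequence of $R$-modules
\[
0\to M^{>0}\to M\xrightarrow{\ p\ }P_s(E(M),T)\to0,\qquad
p(\dd^{j-1}e)=e\otimes\dd^j.\tag{1.2.1}
\]
The linearity holds because $A=-\dd t$ on $E(M)$, so that
$t\dd^{j-1}e=\dd^{j-2}(1-j-A)e$ for $j\ge2$, while $te\in M^{>0}$.
Since $\dd M^{>0}\subset M^{>0}+E(M)$, we have moreover
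\[
p=\dd^{-1}\circ p\circ\dd.\tag{1.2.2}
\]

\num{1.3.} \emph{Local theory.}
For $x\in X_s$, let $f:B\to D$ be a Milnor representative at $x$. The
following facts are due to Brieskorn [4], Malgrange [10] and Pham [11]. See
also [1, 1.4, 1.5 and 2.3].

\smallskip
(a) We have $H^1(\cK_x)=R\,df\simeq R$, and $H^q(\cK_x)=0$ for $q\ne1,n$.
If $x\notin\Sigma$, then $\cG_x=0$.

(b) The cohomology sheaves of $(f_*\Omega_B^\bullet)[\dd]$ are regular
holonomic with quasi-unipotent monodromy, and their stalks at $s$ are the
$H^q(\cK_x)$. The action of $\dd$ on $\cG_x$ is bijective.

(c) We have $\cG_x^{(0)}\subset\cG_x^{>0}$.

\smallskip\noindent
Since $[d\eta]=\dd[df\wedge\eta]$, the Poincar\'e lemma gives
$\cG_x^{(-1)}=\dd^{-1}\cG_x^{(0)}$. In particular $\dd^{-1}$ preserves both
lattices.

\num{1.4.} \emph{Comparison theorems.}
(a) The algebraic $\mathcal D$-modules $\cH^if_+\cO_X$ are regular holonomic
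(including at infinity), with quasi-unipotent local monodromies. Viewing
algebraic forms as holomorphic forms and then putting $\dd=0$ gives an
isomorphism $\DR(f_+\cO_X)\simeq\bR f_*\C_X[n]$. Here $\DR$ is the cone of
$\dd$ on the associated analytic complex. See [3, Ch.~VII, VIII] and [5].

(b) The complex of global algebraic forms on a smooth affine variety computes
its complex cohomology. If $Y$ is a hypersurface in a complex manifold $Z$,
then $\Omega_Z^\bullet(*Y)$ is naturally quasi-isomorphic to the derived direct
image of $\C_{Z\setminus Y}$. See [8, Theorems 1 and 2].

\begin{stmt}{1.5. Lemma.}
We have $E(G_s^i)=\mathbf H^i(\bar X_s,\cE_s)$ and $E(\cG_x)=E''_x$ for
$x\in\Sigma$, compatibly with $T$. The map $E(r_x)$ is the projection
$E_s\to E''_x$.
\end{stmt}

\begin{proof}
Putting $\dd=0$ identifies the cone of $\dd$ on $(f_*\Omega^\bullet_B)[\dd]$
with $f_*\Omega_B^\bullet=\bR f_*\C_B$. This is the rule of (1.4)(a), so the
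two identifications commute with restriction from $X$ to $B$. By (1.2)(b) we
get $E(G^i_s)=H^{n-1+i}\varphi_t\bR f_*\C_X$, and $E(r_x)$ is the restriction
\[
H^{n-1}\varphi_t\bR f_*\C_X\to H^{n-1}\varphi_t\bR f_*\C_B .
\]
The base change morphism for $\varphi$ commutes with restriction from $\bar X$
to its open subset $B$. It identifies $\varphi_t\bR f_*\C_X[n-1]$ with
$\bR\Gamma(\bar X_s,\cE_s)$ because $\bar f$ is proper [6]. It identifies the
target with $(\cH^0\cE_s)_x=E''_x$ because $B$ is a Milnor representative.
\end{proof}

\section*{2. Brieskorn modules and jets}

\begin{stmt}{2.1. Proposition.}
With the notation of {\rm(1.1)}, the map
\[
G/G^{(k)}\to\bigoplus_{x\in\Sigma}\cG_x/\cG_x^{(k)}
\]
is bijective for $k=0,-1$, and $t$ is locally nilpotent on both sides.
\end{stmt}

\begin{proof}
The Jacobian ideal $J$ is defined by $J\Omega^n=df\wedge\Omega^{n-1}$, and its
zero set is $\Sigma$. We claim that
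\[
J^{2j+1}\Omega^n\dd^j\ \text{ has zero image in }\ G/G^{(-1)}
\qquad(j\ge0).\tag{2.1.1}
\]
For $j=0$ this is the definition of $G^{(-1)}$. For $j>0$, an element of
$J^{2j+1}\Omega^n$ is of the form $df\wedge\eta$ with
$\eta\in J^{2j}\Omega^{n-1}$. Then
$[df\wedge\eta\,\dd^j]=[d\eta\,\dd^{j-1}]$, and $d\eta\in J^{2j-1}\Omega^n$ by
the Leibniz rule. So (2.1.1) follows by induction.

Consequently $G/G^{(-1)}$ is the cokernel of
\[
\nabla:\ \bigoplus_{j\ge0}\bigl(\Omega^{n-1}/J^{2j+2}\Omega^{n-1}\bigr)\dd^j
\longrightarrow
\bigoplus_{j\ge0}\bigl(\Omega^n/J^{2j+1}\Omega^n\bigr)\dd^j,\tag{2.1.2}
\]
which is well defined by the same rule. We get $G/G^{(0)}$ by dividing further
by the summand $j=0$ of the target. All this applies equally to holomorphic
germs at $x$. But $\Omega^p/J^m\Omega^p$ has finite length and is supported on
$\Sigma$, so it is the direct sum of the corresponding quotients of the
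$\Omega^p_{X^{\an},x}$. Thus (2.1.2) is the direct sum of its local analytic
counterparts, and the bijectivity follows.

Finally, $t^m(\omega\dd^j)\in\sum_{i\le j}f^{m-j}\Omega^n\dd^i$ by (1.1.1). As
$f$ vanishes on $\Sigma$, we have $f^{m-j}\in J^{2j+1}$ for $m\gg0$, and
(2.1.1) gives the last assertion.
\end{proof}

\num{2.2.} \emph{Proof of Theorem} (0.1).
We check the exactness at $s$. By (2.1), $\cG_x/\cG_x^{(k)}$ is supported at
$f(x)$, so only the critical points on $X_s$ contribute. Put
\[
M=G_s,\quad M^{(k)}=G_s^{(k)},\quad
N=\bigoplus_{x\in\Sigma\cap X_s}\cG_x,\quad
N^{(k)}=\bigoplus_{x\in\Sigma\cap X_s}\cG_x^{(k)},
\]
and $r=(r_x):M\to N$. By (1.2.1), (1.3)(c) and (1.5), the middle and right
columns of (0.1) are exact, and $r$ induces a morphism between them:
\[
\begin{CD}
0@>>>M^{>0}@>>>M@>p>>P_s(E_s,T)@>>>0\\
@. @VVaV @VVbV @VVcV\\
0@>>>N^{>0}/N^{(k)}@>>>N/N^{(k)}@>p>>\bigoplus_xP_s(E''_x,T)@>>>0.
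\end{CD}
\]
By (2.1), $b$ is surjective with kernel $M^{(k)}$, since tensoring with $R$
does not change a module on which $t$ is locally nilpotent. Hence
$\Ker a=M^{(k)}\cap M^{>0}$. By (1.5), $c$ is surjective with kernel
$P_s(E'_s,T)$.

Let $y\in N^{>0}$. Since $b$ is surjective, $y=r(m)+z$ with $m\in M$ and
$z\in N^{(k)}\subset N^{>0}$. Applying the projector $\pi$, we get
\[
y=r(\pi m)+z .
\]
So $a$ is surjective. The three rows of (0.1) are therefore exact, and the
snake lemma gives the left column.

For the last assertion we return to the original curve. At each $s$ we have
$v=u\dd$ with $u$ a unit of $R$. The operator $v^{-1}=\dd^{-1}u^{-1}$ acts on
$\cG_x$ preserving $\cG_x^{(k)}$, and on $P_s(E,T)$ functorially in $(E,T)$.
The maps $G\to\cG_x$ commute with $v$, and hence with $v^{-1}$. By (1.2.2) we
have $p=v^{-1}pv$, and hence $pv^{-1}=v^{-1}p$ on $G$ and on $\cG_x$. Thus
$v^{-1}$ acts on the lower right square of (0.1). The rest of the diagram
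consists of kernels of the arrows of this square and their intersection.\qed

\section*{3. Cohomology of fibers}

We keep the notation of (1.1) and (2.2).

\begin{stmt}{3.1. Corollary.}
The sequence $0\to L_s^0\to M\xrightarrow{r}N\to0$ is exact.
\end{stmt}

\begin{proof}
We have $\Ker r\subset\Ker b=M^{(0)}$ for $k=0$, so $\Ker r=L^0_s$. The
operator $\dd t$ is bijective on $N^{>0}$, because it acts on
$t^j\otimes N^\alpha$ as $j+\dd t$, and these operators have uniformly bounded
inverses for $j\ge0$, $0<\alpha\le 1$. Hence
\[
N^{(-1)}=\dd^{-1}N^{(0)}\subset\dd^{-1}N^{>0}=tN^{>0}.
\]
The surjectivity of $a$ for $k=-1$ and Nakayama's lemma now give
$N^{>0}=r(M^{>0})$. So $N=r(M)+N^{(0)}=r(M)$.
\end{proof}

\begin{stmt}{3.2. Lemma.}
The natural morphism $K_s\to\bR\Gamma(X_s,\cK)$ induces a quasi-isomorphism
between the cones of $t$.
\end{stmt}

\begin{proof}
Consider the sequence
\[
0\to K\xrightarrow{\ t\ }K\to\Omega^\bullet[1/f]/\Omega^\bullet\to0,\qquad
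\omega\dd^j\mapsto j!\,\omega/f^{j+1}.
\]
The second map transforms $\nabla$ into $d$, and it kills $tK$ by (1.1.1).
Filter by the degree in $\dd$ and by the order of the pole. Each graded piece
is isomorphic to
$0\to\Omega^p\xrightarrow{f}\Omega^p\to\Omega^p/f\Omega^p\to0$, so the
sequence is exact. It follows that $t$ is injective on $K_s$ with the same
cokernel. The argument applies also to $\cK$. So the morphism between the
cones is identified with
\[
\Omega^\bullet[1/f]/\Omega^\bullet\to
\bR\Gamma\bigl(X^{\an},\Omega^\bullet_{X^{\an}}(*X_s)/
\Omega^\bullet_{X^{\an}}\bigr).
\]
By (1.4)(b) the corresponding morphisms for $\Omega^\bullet$ and for
$\Omega^\bullet[1/f]$ are quasi-isomorphisms: their source and target compute
$H^\bullet(X,\C)$ in the first case, and $H^\bullet(X\setminus X_s,\C)$ in the
second. The five lemma completes the proof.
\end{proof}

\num{3.3.} \emph{Proof of Theorem} (0.2)(i).
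By (1.3)(a), $\cH^n\cK$ is supported on $\Sigma$, and its space of sections is
$N$. Let
\[
K'=\Ker\bigl(K_s\to N[-n]\bigr),\qquad
\cK'=\Ker\bigl(\cK\to(\cH^n\cK)[-n]\bigr).
\]
Both arrows are surjective, the first by (3.1). So we get a morphism of
distinguished triangles
\[
\begin{CD}
K'@>>>K_s@>>>N[-n]@>{+1}>>\\
@VVV @VVV @|\\
\bR\Gamma(X_s,\cK')@>>>\bR\Gamma(X_s,\cK)@>>>N[-n]@>{+1}>>
\end{CD}
\]
By (3.2) the left vertical arrow induces a quasi-isomorphism on the cones of
$t$. By (1.3)(a), the inclusion into $\cK'$ of the constant sheaf $R\,df$,
placed in degree one, is a quasi-isomorphism. Since $R/tR=\C$, we obtain
\[
\Cone(t\,|\,K')\simeq\bR\Gamma(X_s,\C)[-1].
\]
Under this isomorphism the subcomplex $R\,df\subset K'$ gives the constants.

The map $R\,df\to H^1(K_s)$ is injective, because a nonzero element of
$\nabla K^0$ has positive degree in $\dd$, and $R$ is flat. Put
$\tilde K=K'/R\,df$. Using (3.1) for $i=0$, we get for every $i$
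\[
H^{n+i}(\tilde K)=L_s^i,\qquad
H^{n+i}\Cone(t\,|\,\tilde K)=\tilde H^{n+i-1}(X_s,\C).
\]
The assertion is now the long exact sequence of this cone.\qed

\num{3.4.} \emph{Proof of Theorem} (0.2)(ii).
By (i) it suffices to show that $L^i_s=0$ for $i\ne0$. Since $\iota$ is
affine, $\bR\iota_*\C_X[n]$ is perverse [2, 4.1.3], and so is $\cE_s$
[9, Sect.~10.3]. Having finite support, $\cE_s$ is concentrated in degree zero.

Let $i\ne0$. Then $E(G_s^i)=0$ for all $s$ by (1.5), and $G^i_s$ is finite and
free over $R$ by (1.2)(a). So $G^i$ is a connection on $\mathbb A^1$ without
singular points and regular at infinity. Hence it is generated over $\C[t]$ by
$\Ker(\dd\,|\,G^i)$. The exact sequence
\[
0\to K\xrightarrow{\ \dd\ }K\to\Omega^\bullet\to0,
\]
taken over the whole of $\mathbb A^1$, shows that this kernel is the image of
$H^{n+i-1}(\Omega^\bullet)$. For polynomial forms this group vanishes unless
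$i=1-n$. In that case it is spanned by $1$, whose image is $-[df]$. Thus
$G^{1-n}=\C[t]\,[df]$, and $G^i=0$ for $i\ne0,1-n$.\qed

\end{document}
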